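\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Zero-Point Stability of a Short-Range SO(3) Quantum Heisenberg Spin Glass at Arbitrary Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove stability bounds for the mean-field ground state of a short-range quantum Heisenberg spin glass. The couplings are Gaussian, with arbitrary mean and width on nearest-neighbor bonds and an exponentially decaying random tail, however weak. No replicas are used and no spin stiffness is assumed. The Hessian has exactly three zero modes, and its integrated density of states is at most of order $\lambda^{d/(d+2)}$. The leading $1/S$ correction to the Edwards-Anderson order parameter is bounded uniformly in the volume for $d\geq3$, which includes stacks of arbitrarily weakly coupled planes. On a single $L\times L$ plane it is at most of order $\sqrt{\ln\ln L}$.
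\end{abstract}

\maketitle

Competing exchange interactions can freeze the moments of a magnet along directions that change from site to site and from sample to sample \cite{by}. Edwards and Anderson (EA) introduced the standard model of such a spin glass (SG), together with the order parameter that detects the freezing \cite{ea}. Most of what is firmly known concerns interactions of infinite range, classical \cite{sk} or quantum \cite{bm}. The first solution of that case turned out to be unstable, which shows that a mean-field solution cannot be trusted until its fluctuations have been examined.

For short-range quantum Heisenberg spins, da Concei\c c\~ao and Marino \cite{cm} treated weak Gaussian disorder in the square-lattice antiferromagnet by means of a replicated sigma model. They found a SG saddle point and tested it through the Hessian of the free energy. That Hessian involves only spatially uniform variables, so it does not probe long-wavelength rotations of the spins. In two dimensions these rotations destroy SG order at any $T>0$ \cite{mw}, and the stability problem has to be posed at $T=0$.

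There the best evidence is numerical. Viteritti {\it et al.} \cite{vit} found SG order in the ground state of the square-lattice $\pm J$ model, and reproduced its magnitude with the leading $1/S$ correction about classical minima. The corresponding spin waves were studied in \cite{bra}. The analytical description, due to Halperin and Saslow \cite{hs}, postulates a nonzero spin stiffness. This postulate is in doubt: Niedda {\it et al.} \cite{nie} argue that in two dimensions even weak frustration drives the stiffness to zero.

Several questions thus remain. How soft can the Hessian of a short-range SG be? Can its soft modes make the zero-point motion diverge? Can this be decided at strong disorder, including the EA point of zero mean coupling, which is out of reach of \cite{cm}?

In this work we address these questions with rigorous bounds, which to our knowledge are the first of their kind. We take the exact mean-field solution of each sample and keep all of its Gaussian fluctuations. The randomness of a coupling limits, on average, the response of the angle between the two spins it joins. Since angles determine a non-coplanar configuration up to a rotation, this limits the softness of every mode. In two dimensions we also use the Berry phases, which are random and add to the inertia of the slow modes. Our results concern linear spin-wave theory, and they require a weak, exponentially decaying tail in the couplings.

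The doped cuprates provide a physical setting \cite{aha}. They are stacks of frustrated square lattices with a very small interlayer exchange, and our three-dimensional bound holds however small that exchange is.

The model is
\begin{equation}
H=\sum_{x<y}J_{xy}\,\hat S_x\cdot\hat S_y ,
\end{equation}
for spins $S$ on a periodic hypercubic lattice with $d\geq2$ and $N=L^d$ sites, $L$ being six times a power of two. The $J_{xy}$ are independent Gaussians with means $\bar J_{xy}$ and standard deviations $\Delta_{xy}$. The means vanish except on nearest-neighbor bonds, and
\begin{equation}
\sum_y\left(|\bar J_{xy}|+|x-y|^2\Delta_{xy}\right)\leq A,\quad
\Delta_{xy}\geq\epsilon\, e^{-\kappa|x-y|}
\label{hyp}
\end{equation}
for some $A,\epsilon,\kappa>0$. An example is the model of \cite{cm}, with any $\bar J$ and any $\Delta J>0$, plus a tail of arbitrarily small amplitude $\epsilon$. We write $[\,\cdot\,]_{av}$ for the disorder average, and $C,c$ for positive constants that depend only on $d,A,\epsilon,\kappa$. Any pair $b=\{x,y\}$ is called a bond.

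The energy of a product state is linear in each $\langle\hat S_x\rangle$. The mean-field ground state therefore has $\langle\hat S_x\rangle=Sn_x$, where the unit vectors $n_x$ minimize $E(n)=\sum_{x<y}J_{xy}\,n_x\cdot n_y$. Its Hessian $K\geq0$ acts on displacements $v_x\perp n_x$:
\[
(v,Kv)=\sum_{x<y}J_{xy}\left[2v_x\cdot v_y-(v_x^2+v_y^2)\,n_x\cdot n_y\right].
\]
As usual, we break the symmetry with a term $-hS\sum_xn_x\cdot\hat S_x$. The Holstein-Primakoff expansion is $\hat S_x\simeq(S-a_x^\dagger a_x)n_x+\sqrt S\,w_x$, where the two components of $w_x\perp n_x$ are canonically conjugate and $a^\dagger_xa_x=(w_x^2-1)/2$. Up to a constant, the spin-wave Hamiltonian is $\frac S2(w,(K+h)w)$. With $\langle\,\cdot\,\rangle$ now denoting its ground state, the EA order parameter is
\[
q_{\rm EA}=S^2-2S\delta+\dots,\qquad
\delta=\frac1N\sum_x\langle a_x^\dagger a_x\rangle .
\]

We shall prove the following. The minimizer is almost surely unique up to O(3). Except with probability $2e^{-cN}$, the only zero modes of $K$ are the three global rotations. The number ${\cal N}(\lambda)$ of eigenvalues of $K$ not exceeding $\lambda\leq1$ obeys
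\begin{equation}
[{\cal N}(\lambda)]_{av}\leq C\left(1+N\lambda^{d/(d+2)}\right).
\label{dos}
\end{equation}
Finally, for $N^{-2}\leq h\leq1/16$,
\begin{equation}
[\delta]_{av}\leq
\begin{cases}
C, & d\geq3,\\
C\sqrt{\ln\ln(1/h)}, & d=2 .
\end{cases}
\label{main}
\end{equation}
This range covers both the limit $L\to\infty$ followed by $h\to0$, and a finite sample with $h=N^{-2}$.

Our starting point is the response to a single coupling. Extracting such information from the concavity of the energy is a familiar device in disordered systems \cite{aw}. Let $\phi(t)$ be the minimum of $E$ when $J_b$ is replaced by $J_b+t$. It is concave, with slope between $-1$ and $1$. For almost every $J$ it therefore has a second-order Taylor expansion at $t=0$, and $\chi_b=-\phi''(0)\geq0$ satisfies $\int\chi_b\,dJ_b\leq2$. The density of $J_b$ is at most $1/(\sqrt{2\pi}\Delta_b)$. Averaging over $J_b$ alone, at any fixed values of the other couplings, gives
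\begin{equation}
[\chi_b]_{J_b}\leq1/\Delta_b .
\label{chi}
\end{equation}

Every minimizer has $n_x\cdot n_y=\phi'(0)$. All scalar products are thus fixed, which proves uniqueness up to O(3). Next introduce the strain of the bond,
\[
R_{xy}(v)=v_x\cdot n_y+n_x\cdot v_y ,
\]
and use the normalized vectors $n_x-tv_x$ as a trial configuration for $\phi(t)$. The terms of order $t^2$ give $\chi_b\geq2R_b(v)-(v,Kv)$. Optimizing over the scale of $v$, we obtain
\begin{equation}
R_b(v)^2\leq\chi_b\,(v,Kv).
\label{strain}
\end{equation}

Before turning to stability, let us check that the solution is a true glass at strong disorder. This is an application of known gauge and percolation arguments \cite{nish}. The law of $J_b$ is a mixture of a symmetric law and a remainder of weight $p_b={\rm erf}(|\bar J_b|/\sqrt2\Delta_b)$. Call $b$ open if $J_b$ is drawn from the remainder. Given the open bonds, reversing all couplings that leave the open cluster of $x$ preserves the law of $J$. It reverses $n_x\cdot n_y$ if $y$ lies outside that cluster. Hence $|[n_x\cdot n_y]_{av}|$ is at most the probability that $x$ and $y$ are connected.

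That probability decays exponentially when $\max_b p_b$ is below the bond percolation threshold \cite{gri}. Then $[|N^{-1}\sum_xe^{iQ\cdot x}n_x|^2]_{av}=O(1/N)$ for every $Q$, so the mean-field solution has neither N\'eel nor any other Bragg order. On the square lattice the threshold is $1/2$, and $|\bar J|/\Delta J<0.67$ suffices.

We now consider the fluctuations. On linear functions $f(v)=\sum_xf_x\cdot v_x$, with $f_x\perp n_x$, we use the Hilbert norms $|f|^2=\sum_xf_x^2$ and
\begin{gather*}
\|f\|_0^2=\langle f(w)^2\rangle,\qquad
\|f\|_s^2=\sup_v\frac{f(v)^2}{(v,Kv)},\\
\|f\|_c^2=\left(n\times f,(K+h)\,n\times f\right).
\end{gather*}
These three are a variance, a static susceptibility (possibly infinite) and a double commutator. For vector-valued or complex $f$ we add the squared norms of all real components. Equation (\ref{strain}) says that $\|R_b\|_s^2\leq\chi_b$, and the formula for $K$ gives
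\begin{equation}
\|f\|_c^2\leq\sum_x(1+D_x)f_x^2,\qquad D_x=2\sum_y|J_{xy}| .
\label{dc}
\end{equation}

Let $\omega_\gamma$ be the excitation energies of $\frac12(w,(K+h)w)$ and $f_\gamma=\langle\gamma|f(w)|0\rangle$. The usual sum rules are $2\sum|f_\gamma|^2/\omega_\gamma=(f,(K+h)^{-1}f)$ and $2\sum\omega_\gamma|f_\gamma|^2=\|f\|_c^2$. As in \cite{kls}, the Schwarz inequality then bounds the scalar product belonging to $\|\cdot\|_0$:
\begin{equation}
(f,g)_0\leq\tfrac12\min\left(\|f\|_s,\ |f|/\sqrt h\right)\|g\|_c .
\label{cs}
\end{equation}

To pass from strains to displacements we need places where the spins are certainly non-coplanar. Tile the lattice with cells of $3\times2\times1\times\dots\times1$ sites. In each cell label the even sites $1,2,3$ and the odd sites $12,13,23$. Define couplings $J^*$ inside the cell by
\[
W=\sum_{i<j}\big|n_i+n_j-\sqrt2\,n_{ij}\big|^2
=12+\sum_{x<y}J^*_{xy}\,n_x\cdot n_y .
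\]
Let $Z$ be the sum of $|J_b|$ over the bonds leaving the cell, and put $M=128(50A+1)$. We call the cell {\it rigid} if $Z\leq50A$ and the internal bonds obey $\sum|J_b-MJ_b^*|\leq1$.

In a rigid cell, compare the minimizer with the configuration in which these six spins are replaced by a zero of $W$. This gives $MW\leq2(50A+1)$, or $W\leq1/64$. Thus $|n_i+n_j|$ is within $1/8$ of $\sqrt2$, and $|n_i\cdot n_j|\leq1/4$. The Gram matrix of $n_1,n_2,n_3$ has its eigenvalues in $[1/2,3/2]$, whatever the rest of the sample does. Also $D_x\leq C$ on the cell.

Rigid cells have positive density. A standard Gaussian $\zeta$ satisfies $[e^{s|\zeta|}]_{av}\leq e^{2s}$ for $0\leq s\leq2$. For any $m$ given cells, (\ref{hyp}) therefore yields $[\exp(\sum Z/A)]_{av}\leq e^{24m}$. The probability that half of them have $Z>50A$ is at most $e^{-m}$. The internal conditions are independent of each other and of the $Z$'s, and each has probability at least $c$. By the binomial tail bound,
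\begin{equation}
{\rm Prob}(\hbox{fewer than $cm$ are rigid})\leq2e^{-cm}.
\label{cells}
\end{equation}

Samples with no rigid cell have probability at most $2e^{-cN}$. By (\ref{dc}), (\ref{cs}) and $h\geq N^{-2}$, they contribute at most $C$ to (\ref{dos}) and (\ref{main}). Averages involving the fields $\theta$ and $u$ below are restricted to the remaining samples.

Each rigid cell measures a local rotation angle, a microscopic version of the variable of \cite{hs}. Define the $3\times3$ matrix $Y(v)$ by $Yn_i=v_i$ for $i=1,2,3$. Write $Y\alpha=\theta\times\alpha+Y_s\alpha$, with $Y_s$ symmetric. For any site $y$ put $u_y=v_y-\theta\times n_y$. With the convention $R_{yy}=0$, direct substitution gives
\begin{equation}
2n_i\cdot Y_sn_j=R_{ij},\qquad
n_i\cdot u_y=R_{iy}-n_y\cdot Y_sn_i .
\label{tri}
\end{equation}
Hence $u_y$ is a linear combination, with bounded coefficients, of the strains $R_{ij}$ and $R_{iy}$. For a second rigid cell we have $(\theta'-\theta)\times n_j=u_j-u_j'$ on its three even sites. Therefore $\theta'-\theta$ is a bounded combination of the strains among the even sites of the two cells.

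If $Kv=0$, all strains vanish by (\ref{strain}), and (\ref{tri}) gives $v_y=\theta\times n_y$ for every $y$. This proves the statement on zero modes.

Now assign to each site $x$ its nearest rigid cell, breaking ties by a fixed rule, and let $r_x$ be the distance to it. From here on $\theta_x$ and $u_x$ refer to that cell, so that
\begin{equation}
v_x=\theta_x\times n_x+u_x .
\label{dec}
\end{equation}
For a nearest neighbor $x'$ of $x$, the quantity $\|u_x\|_s^2+\|\theta_{x'}-\theta_x\|_s^2$ is at most $C\sum\chi_b$. The sum runs over the bonds inside the ball of radius $r_x+5$ about $x$.

A bond whose farther end is at distance $\rho$ from $x$ enters this sum only if no cell closer than $\rho-5$ is rigid. Discard from this condition the at most two cells that touch $b$. What remains does not involve $J_b$, and by (\ref{cells}) it has probability at most $Ce^{-c\rho^d}$. We may thus apply (\ref{chi}), where $1/\Delta_b\leq Ce^{2\kappa\rho}$. Since $d\geq2$, the sum over bonds converges:
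\begin{equation}
\left[\|u_x\|_s^2+\|\theta_{x'}-\theta_x\|_s^2\right]_{av}\leq C .
\label{local}
\end{equation}

Let $\hat\theta_k=N^{-1/2}\sum_xe^{-ik\cdot x}\theta_x$, with $k\in(-\pi,\pi]^d$, and let $\bar\chi(k)=[\|\hat\theta_k\|_s^2]_{av}$. Parseval's identity, applied to the gradient of $\theta$, turns (\ref{local}) into
\begin{equation}
\frac1N\sum_{k\neq0}k^2\,\bar\chi(k)\leq C .
\label{ir}
\end{equation}
This is our central inequality. A nonzero stiffness would bound $k^2\bar\chi(k)$ for each $k$. The disorder by itself bounds its average over the Brillouin zone.

We also need the other norms. Let $\nu_x$ be the number of sites assigned to the same cell as $x$. If $y$ is one of them, then $r_x+r_y\geq|x-y|-3$, which has probability at most $Ce^{-c|x-y|^d}$. Hence $[\nu_x^2]_{av}\leq C$. The angle of a rigid cell has bounded coefficients and involves only sites of that cell. By (\ref{dc}), both $|\hat\theta_k|^2$ and $\|\hat\theta_k\|_c^2$ are then at most $CN^{-1}\sum_x\nu_x$, while $\|u_x\|_c^2\leq C(1+D_x)$. Thus
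\begin{equation}
\left[|\hat\theta_k|^2+\|\hat\theta_k\|_c^2+\|u_x\|_c^2\right]_{av}\leq C .
\label{other}
\end{equation}

The density of states follows at once. We have ${\cal N}(\lambda)\leq2\lambda\,{\rm tr}(K+\lambda)^{-1}$. Inserting (\ref{dec}) in the trace and using (\ref{local}) and (\ref{other}),
\[
[{\rm tr}(K+\lambda)^{-1}]_{av}\leq CN+C\sum_k\min\left(\bar\chi(k),1/\lambda\right).
\]
Take $1/\lambda$ for $|k|\leq\lambda^{1/(d+2)}$ and use (\ref{ir}) for the other momenta. The result is (\ref{dos}). In particular, if the low eigenvalues scale as $k^z$, then $z\leq d+2$.

For the zero-point motion, (\ref{cs}), (\ref{local}) and (\ref{other}) give $[\|u_x\|_0^2]_{av}\leq C$, so that
\begin{gather}
[\delta]_{av}\leq C+\frac1N\sum_k[\|\hat\theta_k\|_0^2]_{av},\label{del}\\
[\|\hat\theta_k\|_0^2]_{av}\leq C\min\left(\bar\chi(k),1/h\right)^{1/2}.\label{mode}
\end{gather}
The term $k=0$ contributes at most $C/(N\sqrt h)\leq C$. By the Schwarz inequality and (\ref{ir}), the others contribute at most $C(N^{-1}\sum_{k\neq0}k^{-2})^{1/2}$. This is bounded for $d\geq3$, which proves the first line of (\ref{main}).

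We finally turn to $d=2$, where this argument gives only $\sqrt{\ln L}$. We improve it by showing that the inertia of a block of side $\ell$ is at least of order $\ell^2\ln\ell$. Such a logarithm is known in the unfrustrated Mattis glass \cite{ga}, and random Berry phases also underlie the order proposed for random-sign chains \cite{fjn}. Here we need it in a frustrated ground state.

For a vector field $\psi$, let ${\cal L}(\psi)=\sum_{x<y}c_{xy}|\psi_x-\psi_y|^2$. The weight $c_{xy}$ is $|J_{xy}|+1$ for nearest neighbors and $|J_{xy}|$ otherwise. If $\psi_x=\varphi_xe_\mu$ points along a fixed axis, the stationarity of $n$ gives
\[
(\psi\times n,K\,\psi\times n)=-\sum_{x<y}J_{xy}(\varphi_x-\varphi_y)^2\,n_x^\perp\cdot n_y^\perp ,
\]
where $n^\perp$ is the part of $n$ orthogonal to $e_\mu$. Since $K\geq0$, adding the three axes yields
\begin{equation}
(\psi\times n,K\,\psi\times n)\leq3{\cal L}(\psi).
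\label{twist}
\end{equation}

Tile the plane with square blocks of side $\ell\leq L/2$, where $\ell$ is large and is six times a power of two. For a block $B$, let $G$ be the inverse of the matrix of ${\cal L}$ on scalar fields that vanish outside $B$. Comparison with the Dirichlet Laplacian gives $\|G\|\leq C\ell^2$ and ${\rm tr}\,G^2\leq C\ell^4$. Define
\[
X_{\mu\mu'}=\sum_{x,y\in B}G_{xy}\,(e_\mu\times n_x)\cdot(e_{\mu'}\times n_y),
\]
and call $B$ {\it heavy} if $X\geq c\,\ell^2\ln\ell$ as a matrix. We claim that, for a small enough $c$,
\begin{equation}
{\rm Prob}(B\hbox{ is not heavy})\leq C/\ln^2\ell .
\label{heavy}
\end{equation}

To see this, first consider the cells at distance at least $\ell/4$ from the exterior of $B$. For each of them choose a site $z$ in it. Let $\varphi^z$ equal $1$ within distance $3$ of $z$, vanish beyond $\ell/4$, and be linear in $\ln|x-z|$ in between. Then $G_{xx}\geq1/{\cal L}(\varphi^z)$ on the cell. Moreover $\sum_z(\varphi^z_x-\varphi^z_y)^2\leq C|x-y|^2/\ln\ell$, so
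\[
\sum_z{\cal L}(\varphi^z)\leq\frac C{\ln\ell}\sum_{x\in B}\sum_yc_{xy}|x-y|^2 .
\]
By (\ref{hyp}), the double sum has mean and variance at most $C\ell^2$. By (\ref{cells}), at least $c\ell^2$ of these cells are rigid with overwhelming probability. The Chebyshev and Schwarz inequalities then give, except with probability $C/\ell^2$,
\begin{equation}
\sum_{\rm rigid}1/{\cal L}(\varphi^z)\geq c\,\ell^2\ln\ell .
\label{green}
\end{equation}

Next, given $J$, draw independent signs $\sigma_x$ on the even sites of $B$, with probabilities proportional to $e^{\sigma_x\beta_x}$, where $\beta_x=\sum_y\bar J_{xy}J_{xy}/\Delta_{xy}^2$. Put $\sigma_x=1$ elsewhere. No two even sites are nearest neighbors, so the Gaussian density at $\sigma_x\sigma_yJ_{xy}$ is proportional to $\prod_xe^{\sigma_x\beta_x}$. The replacement $J_{xy}\to\sigma_x\sigma_yJ_{xy}$ is thus a heat-bath step and preserves the law of the disorder. It leaves $G$ unchanged and sends $n_x$ to $\sigma_xn_x$. It is therefore enough to bound $X$ after this replacement, at a fixed $J$ obeying (\ref{green}).

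Split $\sigma_x$ into its mean and a centered part $\xi_x$. Then $X=(U+V)^T(U+V)$, where $U$ maps $\alpha\in\mathbb R^3$ to the field $G^{1/2}(\xi\,\alpha\times n)$ and $V$ is the same map built from the means. If $\Pi$ projects on the range of $V$, which has dimension at most three, then
\[
X\geq U^TU-U^T\Pi U .
\]
The mean of $|U\alpha|^2$ over the signs is $\sum_x{\rm Var}(\sigma_x)G_{xx}|\alpha\times n_x|^2$. On the even sites of a rigid cell we have ${\rm Var}(\sigma_x)\geq c$ and $\sum_i|\alpha\times n_i|^2\geq\frac32\alpha^2$. By (\ref{green}), the mean of $U^TU$ is at least $c\,\ell^2\ln\ell$.

Each entry of $U^TU$ has variance at most $C\,{\rm tr}\,G^2\leq C\ell^4$. The trace of $U^T\Pi U$ is a sum of at most nine squares of linear forms in $\xi$, each with squared coefficients adding up to at most $\|G\|$. Its second moment is therefore also at most $C\ell^4$. Chebyshev's inequality now proves (\ref{heavy}).

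A heavy block can measure a rotation with a small double commutator. Set
\[
\psi^\mu=\sum_{\mu'}(X^{-1})_{\mu\mu'}\,G\,(e_{\mu'}\times n),\quad
F_B^\mu(v)=\sum_{x\in B}\psi^\mu_x\cdot v_x .
\]
Then $F_B(\alpha\times n)=\alpha$ for every constant $\alpha$. Also ${\cal L}(\psi^\mu)=(X^{-1})_{\mu\mu}$, whence
\begin{equation}
{\cal L}(\psi^\mu)\leq\frac C{\ell^2\ln\ell},\qquad
\sum_x|\psi_x^\mu|^2\leq\frac C{\ln\ell}.
\label{psi}
\end{equation}
Define $F_x=F_B$ if $x$ lies in a heavy block $B$, and $F_x=\theta_x$ otherwise. Put $g_x=\theta_x-F_x$. We claim that, for $h\ell^2\leq1$,
\begin{equation}
[\|\hat F_k\|_c^2]_{av}\leq\frac C{\ln\ell},\qquad
\sum_k[\|\hat g_k\|_s^2]_{av}\leq C\ell^4N .
\label{Fg}
\end{equation}

For the first bound, note that each of the at most $N/\ell^2$ heavy blocks enters $\hat F_k$ with a coefficient of modulus at most $\ell^2/\sqrt N$. A bond touches at most two blocks, so (\ref{twist}) and (\ref{psi}) bound their joint contribution by $C(1+h\ell^2)/\ln\ell$. The other blocks contribute at most $CN^{-1}\sum\nu_x$, summed over their sites. By (\ref{heavy}) and $[\nu_x^2]_{av}\leq C$, this has average at most $C/\ln\ell$.

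For the second bound, observe that in a heavy block $-g_x$ is $F_B$ applied to the field $(\theta_y-\theta_x)\times n_y+u_y$. By (\ref{psi}),
\[
\|g_x\|_s^2\leq C\sum_{y\in B}\left(\|\theta_y-\theta_x\|_s^2+\|u_y\|_s^2\right).
\]
Joining $x$ to $y$ by a lattice path and using (\ref{local}), we get $[\|g_x\|_s^2]_{av}\leq C\ell^4$. Parseval's identity completes the proof of (\ref{Fg}).

Now write $\|\hat\theta_k\|_0^2=(\hat\theta_k,\hat F_k)_0+(\hat g_k,\hat\theta_k)_0$ and apply (\ref{cs}) to each term. With (\ref{other}) and (\ref{Fg}) this gives
\begin{equation}
[\|\hat\theta_k\|_0^2]_{av}\leq C\sqrt{\frac{\bar\chi(k)}{\ln\ell}}
+C\,[\|\hat g_k\|_s^2]_{av}^{1/2}.
\label{better}
\end{equation}
It remains to sum over $k$ in (\ref{del}). The momenta with $|k|\leq h^{1/4}$ number at most $C(1+N\sqrt h)$ and contribute at most $C$, by (\ref{mode}). Those with $|k|$ above a small constant also contribute at most $C$, by (\ref{ir}) and (\ref{mode}).

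Divide the rest into shells $2^{-j}<|k|\leq2^{1-j}$, with $j\leq C\ln(1/h)$. Each shell has at most $C4^{-j}N$ points. In shell $j$ take the largest allowed $\ell\leq2^{j/4}$, so that $h\ell^2\leq1$ and $\ln\ell\geq cj$. By (\ref{Fg}) and the Schwarz inequality, the last term of (\ref{better}) contributes at most $C2^{-j}\ell^2\leq C2^{-j/2}$, which is summable. By (\ref{ir}), the first term contributes in total at most
\[
C\Big(\frac1N\sum_j\sum_{k\in{\rm shell}\ j}\frac1{jk^2}\Big)^{1/2}
\leq C\Big(\sum_{j\leq C\ln(1/h)}\frac1j\Big)^{1/2}.
\]
This proves the second line of (\ref{main}).

Our results establish the stability of the mean-field ground state against Gaussian quantum fluctuations for $d\geq3$, at every strength of the disorder and whether or not the stiffness vanishes. In a single plane, the leading correction to $q_{\rm EA}$ stays small compared with $S^2$ at least up to sizes $L\sim\exp\exp(cS^2)$.

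We have not shown that this correction is bounded in $d=2$, as the numerical work \cite{vit} suggests. Our constants deteriorate as $\epsilon\to0$, so strictly nearest-neighbor couplings are not covered. Interactions among spin waves are not controlled, so (\ref{main}) is not a proof of order at a fixed finite $S$. Lastly, uniqueness in each finite sample does not decide whether replica symmetry is broken in the infinite system. The stability bounds hold in either case.

\end{document}
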